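\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\G{\mathbf G}
\def\CC{\mathcal C}
\def\RR{\mathcal R}
\def\BB{\mathcal B}
\def\aa{\mathfrak a}
\def\rr{\mathfrak r}
\def\del{\partial}
\def\Sc{{}^{\circ}\Sigma}
\def\Opp{\operatorname{Opp}}
\def\dist{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Horospherical limit sets of $S$-arithmetic groups in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $S$-arithmetic group acts on a product $M$ of symmetric spaces and Euclidean buildings. The Bieri--Geoghegan invariants $\Sigma^n(M;\Z)\subseteq\del M$ record the connectivity of the part of the group that lies in a horoball. We compute them for all $n$ over number fields. A direction is missing from $\Sigma^n$ exactly when it arises from a rational direction by subtracting positive multiples of at most $n$ simple roots at finite places, compatibly with the flags involved. Over every global field we compute the dynamical limit sets $\Sc^n(M;\Z)$, and find that their complements are given by explicit polyhedral cones in the model Weyl chamber.
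\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Horospherical limit sets of $S$-arithmetic groups}

Let $k$ be a global field, $S$ a finite non-empty set of places containing the archimedean ones, and $\G$ a connected, absolutely almost simple, $k$-isotropic group. An $S$-arithmetic subgroup $\Gamma$ of $\G(k)$ acts properly on the $CAT(0)$ space
$$M=\prod_{v\in S}M_v=Y\times Z .$$
Here $M_v$ is the symmetric space or the Bruhat--Tits building of $\G(k_v)$; the archimedean factors make up $Y$ and the others make up $Z$. Put $\rr=\dim Z$, the sum of the local ranks at the finite places of $S$. Over a number field $\Gamma$ is of type $F_\infty$ \cite{BS}. Over a function field it is of type $F_{\rr-1}$ and not $FP_\rr$ \cite{BKW}, and there we always assume $n<\rr$.

Bieri and Geoghegan \cite{BG03,BG16,BG18} extended the Bieri--Neumann--Strebel--Renz invariants from translation actions to isometric actions on proper $CAT(0)$ spaces. Take a free $\Z\Gamma$-resolution of $\Z$, finitely generated up to dimension $n$, and place its basis equivariantly in $M$. A point $e\in\del M$ lies in $\Sigma^n(M;\Z)$ if, for $j<n$, the reduced $j$-cycles over a horoball at $e$ bound over a slightly larger horoball. The enlargement is called the \emph{lag}. Thus $\Sigma^0$ is the classical horospherical limit set of an orbit. With spheres in the universal cover of a $K(\Gamma,1)$ in place of cycles one gets the homotopical invariant $\Sigma^n(M)$. The \emph{dynamical limit set}, defined by finitary chain maps which push towards $e$, satisfies
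\begin{equation}\label{dyn}
\Sc^n(M;\Z)=\{e\in\del M\mid \operatorname{cl}(\Gamma e)\subseteq\Sigma^n(M;\Z)\}
\end{equation}
by \cite[Theorem 1.1]{BG18}. Our purpose is to compute these sets.

\subsection{Rational vectors and dominance}

Let $\CC$ be the Euclidean cone over the Tits boundary of $M$. A \emph{vector} $\zeta\in\CC$ has components $\zeta_v$, a length $|\zeta|$, and a Busemann function $\beta_\zeta$, defined up to a constant, which increases towards $\zeta$ with slope $|\zeta|$. The cone $\CC$ is a union of closed Weyl chambers, each identified with a model chamber $\aa^+$ in a Euclidean space $\aa$. The image $\bar\zeta\in\aa^+$ of $\zeta$ is its \emph{type}. We regard the simple roots $\alpha_i$, $i\in I$, as vectors in $\aa$. The set $I$ is the disjoint union of the sets of simple $k_v$-roots, and $I_Z\subseteq I$ is the part coming from finite places. It also labels the edges of a chamber, so the type of a face is a subset of $I$.

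Let $\mathbf P$ be a parabolic $k$-subgroup and $\chi$ a dominant real combination of its $k$-characters. There is a unique $\eta\in\CC$, fixed by $\mathbf P(k_S)$, with
\begin{equation}\label{rat}
\beta_\eta(px)-\beta_\eta(x)=\sum_{v\in S}\log|\chi(p_v)|_v\qquad (p\in\mathbf P(k_S),\ x\in M),
\end{equation}
the absolute values being normalized for the product formula. These vectors are called \emph{rational}. They form a copy $\RR\subseteq\CC$ of the cone over the Tits building of $\G$ over $k$, and their types form a simplicial cone $\bar\RR\subseteq\aa^+$.

\begin{Def}
For $J\subseteq I$ we write $\zeta\prec_J\eta$ if
\begin{enumerate}[(1)]
\item $\bar\eta-\bar\zeta=\sum_{j\in J}a_j\alpha_j$ with all $a_j>0$, and
\item $\zeta$ and $\eta$ lie in chambers which have the same face of type $I\setminus J$.
\end{enumerate}
\end{Def}

For $\G=\mathrm{SL}_l$ each $\zeta_v$ is a weighted flag in $k_v^l$ and its type is a concave polygon. Condition (1) says that the polygons of $\zeta$ lie on or below those of $\eta$, and $J$ lists the integer abscissae where they do not touch. Condition (2) says that the flags have refinements which agree wherever the polygons touch.

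\subsection{The main results}

\begin{thm}\label{A}
Let $k$ be a number field, let $n\ge0$, and let $e\in\del M$ be the direction of the vector $\zeta\neq0$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $e\notin\Sigma^n(M;\Z)$;
\item $e\notin\Sigma^n(M)$;
\item $\zeta\prec_J\eta$ for some $\eta\in\RR$ and some $J\subseteq I_Z$ with $|J|\le n$.
\end{enumerate}
When these fail, the lag can be taken constant.
\end{thm}

The theorem includes the actions on all subproducts of $M$. For the symmetric space alone it takes a simple form:

\begin{cor}\label{symm}
Let $k$ be a number field. Then $\Sigma^n(Y)=\Sigma^n(Y;\Z)$ is all of $\del Y$ if $n<\rr$, and is the complement of the rational building in $\del Y$ if $n\geq\rr$. For $\mathrm{SL}_l(\Z[\frac1q])$, where $q$ has $s$ prime divisors, the change occurs at $n=s(l-1)$.
\end{cor}

For the dynamical limit sets there is one answer in all characteristics. Consider the finite union of polyhedral cones
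$$\BB_n:=\aa^+\cap\bigcup_{J\subseteq I_Z,\ |J|\le n}\Big(\bar\RR-\sum_{j\in J}\R_{\ge0}\,\alpha_j\Big).$$

\begin{thm}\label{B}
Let $k$ be any global field. The direction of $\zeta\ne0$ lies in $\Sc^n(M;\Z)$ if and only if $\bar\zeta\notin\BB_n$. In that case it also lies in $\Sigma^n(M)$.
\end{thm}

\begin{cor}\label{sub}
Let $\emptyset\ne S'\subseteq S$ and $M'=\prod_{v\in S'}M_v$. Then $\Sigma^n(M';\Z)=\del M'$ if and only if $S\setminus S'$ contains an archimedean place or $n<\sum_{v\in S\setminus S'}\operatorname{rank}_{k_v}\G$.
\end{cor}

\begin{example}
Let $\Gamma=\mathrm{SL}_2(\Z[\frac1p])$. A vector is a pair $(ax,by)$ with $x\in\mathbb P^1(\R)$, $y\in\mathbb P^1(\Q_p)$ and $a,b\ge0$. We scale so that the rational vectors are those with $x=y\in\mathbb P^1(\Q)$ and $a=b$. These are the directions missing from $\Sigma^0$. For $n\ge1$ the directions with $x\in\mathbb P^1(\Q)$, $a>b$ and arbitrary $y$ are missing as well, and no others. So $\Sigma^1$ is not open in the Tits topology, although $\Sc^1=\{a<b\}$ is.
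\end{example}

Over function fields and for $n>0$ we determine only the dynamical limit sets. Whether Theorem \ref{A} holds there as stated is left open.

\subsection{Earlier work}

\begin{enumerate}[(1)]
\item The case $n=0$ is due to Avramidi and Morris \cite{AM} for arithmetic groups and to Morris and Wortman \cite{MW} for $S$-arithmetic groups over all global fields. Their proofs use homogeneous dynamics.

\item In higher dimensions, Bieri and Geoghegan \cite{BGsl} treated $\mathrm{SL}_2(\Z[\frac1q])$ on the hyperbolic plane. According to \cite{BG16}, Rehn \cite{Re} studied $\mathrm{SL}_l(\Z[\frac1q])$ on its symmetric space and conjectured the case $n=0$ for $\mathrm{SL}_l(\Z)$. Corollary \ref{symm} gives the answer for these groups in all dimensions.

\item The bound in Corollary \ref{sub} is that of the Rank Theorem of Bux, K\"ohl and Witzel \cite{BKW}, and of its analogue for approximate lattices due to Hartnick and Witzel \cite{HW}. Those theorems concern the part of $\Gamma$ over a bounded subset of $M'$. Ours locate the directions in which connectivity fails.

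\item The polyhedrality theorem of Bieri and Groves \cite{BGr} is central to the Euclidean theory, and \cite{BG16} raises the question of analogues in non-positive curvature. Theorem \ref{B} is such an analogue for $S$-arithmetic groups.

\item Several of our tools have predecessors. The vector $\nu(x)$ of Section \ref{reduction} is a form of the canonical reduction of Harder--Narasimhan, Stuhler, Grayson and Behrend \cite{Gr,Be}, which also drives \cite{BKW}. Theorem \ref{local} extends, up to a bounded lag, the theorem of Bux and Wortman \cite{BW} on horospheres in buildings. Schesler \cite{Sc} studied the case of two vectors in one chamber, under a hypothesis on links. Complexes of opposite chambers appear there and in Abramenko's work \cite{Ab}. Arguing by pushes goes back to Bieri and Renz \cite{BR}.
\end{enumerate}

\section{Extended Outline}

\subsection{Working conditions}

Fix $o\in M$ and a vector $\zeta\ne0$ with direction $e$. Let $M^r$ be the open $r$-neighborhood of $\Gamma o$, and put $M^r_t=M^r\cap\{\beta_\zeta>t\}$. We use a strong and a weak condition:
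\begin{itemize}
\item[$(C_n)$] For every $r$ there are $r'$ and $\lambda$ such that, for all $t$ and $-1\le j<n$, every map $S^j\to M^r_t$ extends over the disc in $M^{r'}_{t-\lambda}$.
\item[$(A_n)$] For every $r$ there is $r'\ge r$ such that for every $s$ there is $t\ge s$ for which $\tilde H_j(M^r_t)\to\tilde H_j(M^{r'}_s)$ is zero, $-1\le j<n$.
\end{itemize}
As usual $S^{-1}=\emptyset$, and this sphere bounds in a space exactly when the space is non-empty.

\begin{lemma}\label{crit}
If $(C_n)$ holds then $e$ lies in $\Sigma^n(M)$ and in $\Sigma^n(M;\Z)$, with constant lag. If $e$ lies in either set then $(A_n)$ holds.
\end{lemma}

\begin{proof}
Let $\Gamma_t=\{\gamma\mid\beta_\zeta(\gamma o)>t\}$. Let $P_r(\Gamma_t)$ be the complex of ordered tuples in $\Gamma_t$ whose orbit points are pairwise at most $r$ apart. Balls in $M$ are convex. So, by the nerve theorem, the families $M^r_t$ and $P_r(\Gamma_t)$ are interleaved up to homotopy, with changes of $r$ and $t$ depending only on $r$.

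The $\Gamma$-complexes $P_r(\Gamma)$ are free, have cocompact skeleta, and have contractible union. As in the proof of Brown's criterion \cite{Br}, there are equivariant maps in both directions between their $n$-skeleta and that of the resolution (or universal cover). In dimensions $<n$ the composites are equivariantly homotopic to inclusions. By cocompactness these maps and homotopies change $\beta_\zeta$ by bounded amounts, and both assertions follow.
\end{proof}

Both conditions depend only on the commensurability class of $\Gamma$.

\subsection{Busemann functions}

Any two chambers of $\CC$ lie in an \emph{apartment}, the cone at infinity of a maximal flat. This defines the inner product $\ip\zeta\xi$ and the distance $d(\zeta,\xi)$ of two vectors. We write $x+\xi$ for the point at distance $|\xi|$ from $x$ on the ray towards $\xi$. Let $\omega_i$ be the unit vector on the $i$th edge of $\aa^+$, so that $\ip{\alpha_j}{\omega_i}$ is zero for $j\ne i$ and positive for $j=i$. Let $w_0$ be the longest element of the Weyl group. The following facts are standard.
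\begin{itemize}
\item[(B1)] $\beta_\zeta$ is concave and $|\zeta|$-Lipschitz. On a flat with $\zeta$ at infinity it is affine with gradient $\zeta$. Each point lies in a maximal flat having a given chamber at infinity.
\item[(B2)] Given a chamber $c$ and $x,y\in M$, there is $a\in\aa$ with $|a|\le d(x,y)$ and $\beta_\zeta(y)-\beta_\zeta(x)=\ip{\bar\zeta}a$ for all $\zeta\in c$. The unipotent radical of the stabilizer of $c$ preserves these $\beta_\zeta$.
\item[(B3)] $\ip{\bar\zeta}{w_0\bar\xi}\le\ip\zeta\xi\le\ip{\bar\zeta}{\bar\xi}$. Equality holds on the left if $\zeta,\xi$ lie in opposite chambers, and on the right if and only if they lie in a common chamber.
\end{itemize}

\begin{lemma}\label{slope}
\begin{enumerate}[\rm(i)]
\item The function $t\mapsto\beta_\zeta(x+t\xi)-t\ip\zeta\xi$, $t\ge0$, is non-decreasing. Its total increase is at most $2|\zeta|\dist(x,A)$, for any maximal flat $A$ with $\zeta$ and $\xi$ at infinity.
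\item $\beta_\zeta(x+t\xi)\le\beta_\zeta(x)+t\ip{\bar\zeta}{\bar\xi}$ for $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in A$ we have $d(x+t\xi,a+t\xi)\le d(x,a)$, so the function in (i) stays within $|\zeta|d(x,a)$ of $\beta_\zeta(a)$. A bounded concave function on $[0,\infty)$ is non-decreasing. For (ii), let $\xi'$ be the negative of $\xi$ in a maximal flat containing the ray. Then $\bar\xi'=-w_0\bar\xi$ and $x=(x+t\xi)+t\xi'$. Apply (i) and (B3) to $\xi'$.
\end{proof}

\subsection{The plan}

We have to study $\beta_\zeta$ on a cocompact part of $M$. We replace this constraint by a penalty: Section \ref{reduction} constructs a $\Gamma$-invariant function $\mu$ which grows quadratically in the cusps and whose gradient at $x$ is a rational vector $\nu(x)$. Near $x$ the function $\beta_\zeta-\mu$ resembles $\beta_\zeta-\beta_{\nu(x)}$. So we first determine, in Section \ref{buildings}, the connectivity of the superlevel sets of a difference of two Busemann functions on a building. That is where the relation $\prec_J$ comes from.

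Over a number field, motion in $Y$ raises $\beta_\zeta-\mu$ unless $\nu(x)$ is close to a rational vector which agrees with $\zeta$ on $Y$. There is at most one such vector, and the problem reduces to a single difference of Busemann functions on $Z$ (Section \ref{number}). Over a function field every value of $\nu$ matters, and we patch local pushes together (Section \ref{dynamical}).

\section{Differences of Busemann functions on buildings}\label{buildings}

Only $Z$ is involved in this section. All vectors belong to its cone at infinity, and $I=I_Z$.

\begin{thm}\label{local}
Let $f=\beta_\zeta-\beta_\eta:Z\to\R$.
\begin{enumerate}[\rm(a)]
\item If $\zeta\prec_J\eta$ holds for no $J$, then each set $\{f>s\}$ is non-empty and weakly contractible.
\item If $\zeta\prec_J\eta$, there is $\lambda$ such that, for all $s$ and $-1\le j\le|J|-2$, every map $S^j\to\{f>s\}$ extends over the disc in $\{f>s-\lambda\}$.
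\item If $\zeta\prec_J\eta$, there is $s$ such that for every $t\ge s$ some map $S^{|J|-1}\to\{f>t\}$ is non-zero in the reduced homology of $\{f>s\}$.
\end{enumerate}
\end{thm}

\subsection{Chambers opposite a given chamber}

Fix a chamber $c$ and let $\Opp$ be the set of chambers opposite to it. Call an apartment \emph{generic} if all its chambers are in $\Opp$. Generic apartments exist: for $g$ to carry a given apartment to a generic one is a finite conjunction of non-empty Zariski-open conditions, and the points of a connected reductive group over a local field are Zariski dense.

For $b\in\Opp$ let $A_b$ be the maximal flat with $c$ and $b$ at infinity. Put
$$\Opp(z,r)=\{b\in\Opp\mid\dist(z,A_b)\le r\}.$$
By (B1), $\Opp(z,0)\ne\emptyset$. Let $\emptyset\ne J\subseteq I$. For a set $Q$ of chambers, let $Q_J$ be the simplicial complex formed by their unit edge vectors of the types $-w_0\omega_i$, $i\in J$. We view its points as vectors, namely convex combinations within a chamber.

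\begin{lemma}\label{opp}
For each $r$ there is $r'$, depending only on $r$ and $Z$, such that every map $S^j\to\Opp(z,r)_J$ with $j\le|J|-2$ extends over the disc in $\Opp(z,r')_J$.
\end{lemma}

\begin{proof}
The group is transitive on chambers, and the stabilizer of $c$ acts cocompactly on $Z$. So we may fix $c$, $z$ and $J$. Choose $b_0\in\Opp(z,0)$. The unipotent radical $U$ of the stabilizer of $c$ acts simply transitively on $\Opp$. The retraction onto $A_{b_0}$ along $U$-orbits is $1$-Lipschitz, so
$$\dist(z,uA_{b_0})\le d(z,uz)\le2\dist(z,uA_{b_0})\qquad(u\in U).$$
Hence $\Opp(z,r)\subseteq Qb_0$ for a compact $Q\subseteq U$, and every compact subset of $\Opp$ lies in some $\Opp(z,r')$.

Translating by $U$, we find a generic apartment containing $b_0$. Let $u_1b_0$ be its chamber opposite to $b_0$. Opposition is an open condition, and the chambers of the apartment spanned by two opposite chambers depend continuously on them. So $u_1$ has a compact neighborhood $V\subseteq U$ such that $b_0$ and $ub_0$ span a generic apartment for each $u\in V$, and all chambers of these apartments lie in a compact set $E\subseteq\Opp$.

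The split torus of $A_{b_0}$ fixes $c$ and $b_0$, and contains elements which contract $U$. Choose $a$ in it with $(a^{-1}Q^{-1}a)u_1\subseteq V$, and put $b=au_1b_0$. For $q\in Q$ the element $(qa)^{-1}$ fixes $c$ and carries the pair $(qb_0,b)$ to $(b_0,a^{-1}q^{-1}au_1b_0)$. Thus $qb_0$ and $b$ span an apartment whose chambers lie in the compact set $QaE\subseteq\Opp$.

A given sphere meets only finitely many simplices, so it lies in $B_J$, where $B$ is the union of finitely many of these apartments. It remains to see that $B_J$ is $(|J|-2)$-connected. This is the usual shelling argument \cite{Bj}. With each chamber, $B$ contains all minimal galleries from it to $b$. Add the chambers of $B$ in order of their distance from $b$. Each new chamber meets its predecessors in a non-empty union of panels. Its simplex in $B_J$ is therefore either present already, or attached along a non-empty union of codimension-one faces. So $B_J$ is homotopy equivalent to a wedge of $(|J|-1)$-spheres.
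\end{proof}

\subsection{Two kinds of push}

Let $f=\beta_\zeta-\beta_\eta$. If $\xi$ lies in a common chamber with $\zeta$, then Lemma \ref{slope} and (B3) give
\begin{equation}\label{towards}
f(z+t\xi)\ge f(z)+t\ip{\bar\zeta-\bar\eta}{\bar\xi}.
\end{equation}
If instead $\eta\in c$ and $\xi\in b\in\Opp$, they give
\begin{equation}\label{away}
f(z+t\xi)\ge f(z)+t\ip{\bar\eta-\bar\zeta}{-w_0\bar\xi}-2|\eta|\dist(z,A_b).
\end{equation}

\begin{prop}\label{push}
There is a constant $C$, depending only on $Z$, with the following property. Let $\delta>0$, and suppose that either
\begin{enumerate}[\rm(i)]
\item $\ip{\bar\zeta-\bar\eta}{\omega_i}\ge\delta$ for some $i$, or
\item $\ip{\bar\eta-\bar\zeta}{\omega_i}\ge\delta$ for more than $n$ indices $i$.
\end{enumerate}
Then every map $g:K\to Z$ of a compact polyhedron of dimension $\le n$ extends to a homotopy $g_t$, $t\ge0$, with
$$d(g_t,g)\le t\quad\text{and}\quad f\circ g_t\ge f\circ g+\delta t-C|\eta|.$$
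\end{prop}

\begin{proof}
In case (i) put $g_t=g+t\xi$, where $\xi$ has type $\omega_i$ and lies in a chamber with $\zeta$, and use \eqref{towards}.

In case (ii) let $J$ be the set of those indices and let $c$ contain $\eta$. Triangulate $K$ so that the image of each simplex has diameter $\le1$. We construct $\xi:K\to\Opp_J$ such that $\xi(p)\in\Opp(g(p),r_j)_J$ for $p$ in the $j$-skeleton, where $r_j$ depends only on $Z$. On vertices take $r_0=0$. If $p_0$ is a point of a $j$-simplex, the boundary of that simplex is mapped into $\Opp(g(p_0),r_{j-1}+1)_J$. Since $j-1\le|J|-2$, Lemma \ref{opp} gives an extension into $\Opp(g(p_0),r')_J$, and we put $r_j=r'+1$.

Now let $g_t(p)=g(p)+t\xi(p)$. The vector $-w_0\overline{\xi(p)}$ is a convex combination of the $\omega_i$, $i\in J$. So \eqref{away} gives the claim, with $C=2\max_{j<\dim Z}r_j$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

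(a) Let $c'$ be a chamber containing $\zeta$. We claim that it has a unit edge vector $\xi$ with
$$\ip\zeta\xi\ge\ip{\bar\eta}{\bar\xi}\quad\text{and}\quad\ip\zeta\xi>\ip\eta\xi.$$
This is clear if $\ip{\bar\zeta-\bar\eta}{\omega_i}>0$ for some $i$. Otherwise condition (1) of the definition of $\prec_J$ holds for a unique $J$, so condition (2) fails. Buildings are flag complexes. Hence some edge of $c'$ of type $i\notin J$ does not lie in a common chamber with $\eta$, and by (B3) it will do.

By \eqref{towards}, $f$ does not decrease along the flow $z\mapsto z+t\xi$. By Lemma \ref{slope}(i), $f(z+t\xi)\to\infty$ uniformly on compact sets. Given a sphere in $\{f>s\}$, fill it in $Z$ and apply the flow. The sphere stays in $\{f>s\}$ and the disc eventually enters this set.

(b) Argue in the same way, using Proposition \ref{push}(ii) with $n=|J|-1$ in place of the flow.

(c) Let $\sigma$ be the common face of type $I\setminus J$, and let $LU$ be a Levi decomposition of its stabilizer. The flats of the maximal split tori of $L$ fill out a convex subset $Z'\times V$ of $Z$. Here $V$ is the Euclidean space spanned by $\sigma$, and $Z'$ is the building of the derived group of $L$; it has dimension $|J|$ and simple roots $\alpha_j$, $j\in J$. Each $U$-orbit meets $Z'\times V$ in exactly one point, which gives a continuous retraction $Z\to Z'\times V$.

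The vectors $\zeta$ and $\eta$ lie in chambers containing $\sigma$. So they lie at infinity of $Z'\times V$, and $U$ preserves $f$. Their $V$-components agree, because the $\alpha_j$, $j\in J$, are orthogonal to $V$. Hence $f$ is the pullback to $Z$ of a function $f'=\beta_{\zeta'}-\beta_{\eta'}$ on the retract $Z'$. Moreover $\bar\eta'-\bar\zeta'$ is a combination of all the simple roots of $Z'$ with positive coefficients. If $J=\emptyset$ then $f$ is constant and we are done.

Otherwise let $A$ be a maximal flat of $Z'$ which is generic with respect to a chamber containing $\eta'$. By \eqref{away}, applied in $Z'$ to the finitely many chambers at infinity of $A$, the function $f'$ tends to $+\infty$ on $A$. Take $a\in A$ in the interior of a top-dimensional cell, and put $s=f'(a)$. A large sphere about $a$ in $A$ lies in $\{f'>t\}$. Since $Z'$ is contractible, this sphere generates $\tilde H_{|J|-1}(Z'-\{a\})\cong\Z$. So it is non-zero in $\{f'>s\}$, and hence in $\{f>s\}$. \qed

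\section{The instability vector}\label{reduction}

\subsection{The rational cone}

The \emph{rational chambers} and \emph{rational apartments} of $\RR$ correspond to minimal parabolic $k$-subgroups and maximal $k$-split tori. A rational chamber lies in a chamber of $\CC$, and the type map sends it isometrically onto $\bar\RR$. A rational apartment is a linear subspace of an apartment of $\CC$. So $\RR$ is a convex subset of $\CC$, and a complete $CAT(0)$ space.

The relative root systems of $\G$ over $k$ and over each $k_v$ are irreducible. Therefore there are constants $\kappa_v>0$ such that, for $\eta,\theta\in\RR$,
\begin{equation}\label{irred}
\ip{\eta_v}{\theta_v}=\kappa_v\ip\eta\theta,\qquad\text{and}\qquad\ip{\bar\eta}{\omega_i}>0\ \text{ for all $i\in I$ if }\eta\ne0.
\end{equation}
We need classical reduction theory in the following form.

\begin{thm}[\cite{Bo,Ha,Sp}]\label{siegel}
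$\Gamma$ is a lattice in $\G(k_S)$. There are a number $D$ and finitely many rational chambers such that every point of $M$ has a $\Gamma$-translate within distance $D$ of a point $o+\xi$, with $\xi$ in one of these chambers.
\end{thm}

This is the covering by Siegel sets: modulo $S$-units, the torus part of a Siegel set stays at bounded distance from a rational chamber, and it contracts the unipotent part.

\begin{prop}\label{F}
After replacing $\Gamma$ by a commensurable group, there is a function $F:M\times\RR\to\R$ such that
\begin{enumerate}[\rm(i)]
\item $F(\cdot,\eta)$ is a Busemann function $\beta_\eta$, and $F(x,\cdot)$ is linear on rational chambers;
\item $F(\gamma x,\gamma\eta)=F(x,\eta)$ for $\gamma\in\Gamma$;
\item $F(x,\cdot)$ is concave.
\end{enumerate}
\end{prop}

\begin{proof}
The recipe \eqref{rat} gives a rational vector a component $\eta_w$ at every place $w$ of $k$. Fix a rational apartment $\mathcal A$ and a rational chamber $c_0\subseteq\mathcal A$. For each $w$ choose a point $o_w\in M_w$ on a maximal flat $A_w$ having $\mathcal A_w$ at infinity. For almost all $w$ we can and do take the hyperspecial point fixed by the integral points of $\G$ \cite[3.9]{Ti}. Let $\Gamma$ be the subgroup of $\G(k)$ fixing all $o_w$ with $w\notin S$. Embed $M$ in the restricted product of all the $M_w$ by putting $x_w=o_w$ for $w\notin S$. For $x$ in the restricted product, $\eta\in c_0$ and $g\in\G(k)$, let
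$$F_0(x,g\eta)=\sum_w\big(\beta_{\eta_w}(g^{-1}x_w)-\beta_{\eta_w}(o_w)\big).$$
The sum is finite, and is well defined by \eqref{rat} and the product formula. The function $F_0$ is $\G(k)$-invariant, and satisfies (i) by (B2).

For $\xi$ at infinity of $A_w$ we have
$$\beta_\xi(x_w)-\beta_\xi(o_w)=\lim_{t\to\infty}\frac{|t\xi|^2-d(x_w,o_w+t\xi)^2}{2t}.$$
By the $CAT(0)$ inequality this is concave in $\xi$. Hence $F_0(x,\cdot)-F_0((o_w),\cdot)$ is concave on $\mathcal A$ for every $x$. The fixed function $F_0((o_w),\cdot)$ is continuous on $\mathcal A$ and linear on its chambers. For $T$ in the relative interior of $\bar\RR$, the function $\eta\mapsto\ip{\bar\eta}T$ is convex on $\mathcal A$ and bends strictly along every wall. So, after replacing $T$ by a large multiple,
$$F(x,\eta):=F_0(x,\eta)-\ip{\bar\eta}T$$
is concave on $\mathcal A$ for every $x$ in the restricted product. By $\G(k)$-invariance it is concave on every rational apartment.
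\end{proof}

\subsection{The penalty function}

Define
$$\mu(x)=\sup_{\eta\in\RR}\big(F(x,\eta)-\tfrac12|\eta|^2\big)\ \ge0 .$$
Every $\eta$ lies in a rational apartment with $c_0$, and there $F(x,\cdot)$ is bounded above by the linear extension of its restriction to $c_0$. So
\begin{equation}\label{upper}
F(x,\eta)\le C_x|\eta|
\end{equation}
for some $C_x\geq 0$. Together with linearity on chambers, this makes $F(x,\cdot)$ upper semicontinuous. The function to be maximized is strongly concave, so a maximizing sequence is Cauchy. Thus the supremum is attained at a unique point $\nu(x)\in\RR$, the \emph{instability vector} of $x$. Clearly $\nu$ is $\Gamma$-equivariant. Put $M(R)=\{x\mid|\nu(x)|\le R\}$.

\begin{lemma}\label{nu}
\begin{enumerate}[\rm(a)]
\item $\nu(x)=\eta$ if and only if $F(x,\theta)\le\ip\eta\theta$ for all $\theta$ in rational chambers containing $\eta$, with equality for $\theta=\eta$. Equality then holds on the smallest rational face containing $\eta$, and $\mu(x)=\frac12|\nu(x)|^2$.
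\item $F(x,\eta)-\frac12|\eta|^2\le\mu(x)-\frac12d(\eta,\nu(x))^2$.
\item The function $F(y,\cdot)-F(x,\cdot)$ is $d(x,y)$-Lipschitz, and $d(\nu(x),\nu(y))\le d(x,y)$.
\item $0\le\mu(y)-\mu(x)-\big(F(y,\nu(x))-F(x,\nu(x))\big)\le\frac12d(x,y)^2$.
\item Each $M^r$ lies in some $M(R)$, and each $M(R)$ lies in some $M^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational chambers containing $\eta$ form a neighborhood of $\eta$, and a local maximum of a concave function is global. The condition in (a) says that $\eta$ is the maximum on each of these chambers. Part (b) is strong concavity.

The Lipschitz property of $F(y,\cdot)-F(x,\cdot)$ holds on each chamber by (B2), hence along geodesics. Adding (b) for $(x,\nu(y))$ to (b) for $(y,\nu(x))$ gives $d(\nu(x),\nu(y))^2\le d(x,y)\,d(\nu(x),\nu(y))$. This proves (c).

The first inequality in (d) follows from the definition of $\mu(y)$. For the second, put $\epsilon=d(\nu(x),\nu(y))$. By (b) and (c), the middle term of (d) is at most $\epsilon\,d(x,y)-\frac12\epsilon^2\le\frac12d(x,y)^2$.

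The first half of (e) follows from (c). For $\xi$ in one of the finitely many chambers of Theorem \ref{siegel},
$$\mu(o+\xi)\ge F(o+\xi,\xi)-\tfrac12|\xi|^2=F(o,\xi)+\tfrac12|\xi|^2,$$
and this tends to infinity with $|\xi|$. The second half follows.
\end{proof}

\section{The limit sets over a number field}\label{number}

In this section $k$ is a number field. We write points as $x=(y,z)\in Y\times Z$, and vectors as $\xi=(\xi_Y,\xi_Z)$. By \eqref{irred}, $\ip{\eta_Y}{\theta_Y}=\kappa\ip\eta\theta$ on $\RR$, with $0<\kappa\le1$. Fix $\zeta\ne0$ and put
$$H=\beta_\zeta-\mu .$$
A homotopy $x_t$ is \emph{ascending} if it keeps the coordinate $z$ fixed and $H(x_t)\ge H(x_0)$ for all $t$.

\subsection{Leaving the cusps}

\begin{prop}\label{retract}
For $R\ge|\zeta|/\sqrt\kappa$ there is an ascending strong deformation retraction of $M$ onto $M(R)$.
\end{prop}

\begin{proof}
Let $\eta=\nu(x)$ with $|\eta|>R$. Geodesics in $Y$ extend uniquely, so we can put $x_t=(y-t\kappa^{-1}\eta_Y,z)$ for $0\le t\le1-R/|\eta|$. This depends continuously on $x$. If $\theta$ lies in a rational chamber with $\eta$, then (B1) gives $F(x_t,\theta)=F(x,\theta)-t\ip\eta\theta$. So $\nu(x_t)=(1-t)\eta$ by Lemma \ref{nu}(a). Hence $\mu(x_t)$ decreases at the rate $|\nu(x_t)|\,|\eta|\ge R|\eta|$, while $\beta_\zeta(x_t)$ decreases at a rate of at most $|\zeta|\,|\eta|/\sqrt\kappa$.
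\end{proof}

\subsection{Ascending in the symmetric space}

There is at most one $\eta^*\in\RR$ with $\eta^*_Y=\zeta_Y$. If it exists, then
$$f:=\beta_\zeta-F(\cdot,\eta^*)+\tfrac12|\eta^*|^2$$
depends only on $z$, and equals $\beta_{\zeta_Z}-\beta_{\eta^*_Z}$ up to a constant. If it does not exist, put $f=+\infty$. In both cases $H\le f$.

\begin{prop}\label{ascend}
For every $T\in\R$, each compact subset of $M$ can be moved by an ascending homotopy into $\{H\ge\min(T,f-1)\}$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the set of $\theta\in\RR$ with $\bar\theta_Y=\bar\zeta_Y$. It is either empty or the set of all rational vectors of one type. Choose $0<\delta<1$ so small that:
\begin{enumerate}[(1)]
\item distinct points of $\mathcal O$ are more than $5\delta$ apart;
\item if $\theta\in\mathcal O$, $\eta\in\RR$ and $d(\eta,\theta)\le2\delta$, then every rational chamber containing $\eta$ contains $\theta$;
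\item if $\theta\in\mathcal O$ and $\theta_Y\ne\zeta_Y$, then $d(\theta_Y,\zeta_Y)\ge2\delta$.
\end{enumerate}
This is possible because two vectors of given types have only finitely many relative positions. Since $\bar\RR$ is a closed cone, there is also $0<\delta'\le\delta$ such that $|\bar\eta_Y-\bar\zeta_Y|\ge\delta'$ for all $\eta\in\RR$ at distance $\ge\delta$ from $\mathcal O$.

For a vector $\xi$ let $\xi_y\in T_yY$ be the gradient of $\beta_{\xi_Y}$ at $y$, and put $\vartheta(x)=\zeta_y-\nu(x)_y$. Lemma \ref{slope}(ii) gives $\ip{\zeta_y}{\xi_y}\le\ip{\bar\zeta_Y}{\bar\xi_Y}$. Hence
\begin{equation}\label{grad}
|\vartheta(x)|\ge\delta'\quad\text{if }\dist(\nu(x),\mathcal O)\ge\delta .
\end{equation}
We perform three ascending moves in turn.

\emph{First move.} Retract onto $M(R)$, for a fixed $R$ as in Proposition \ref{retract}.

\emph{Second move.} Let $\theta\in\mathcal O$ with $\theta_Y\ne\zeta_Y$; then $\theta\ne0$. Near the cusp $\theta$ the vector $\vartheta$ can be arbitrarily short, and this move corrects that. Choose a maximal flat $A\subseteq Y$ with $\theta_Y$ and $\zeta_Y$ at infinity. Let $a_t$ be the transvection of $Y$ which translates $A$ by $t\theta_Y$, and let $Y_0$ be the union of all lines parallel to $\R\theta_Y\subseteq A$. The stabilizer of $\theta_Y$ is the group of archimedean points of a parabolic $k$-subgroup. If $U$ is its unipotent radical, then $U\times Y_0\to Y$ is a diffeomorphism. Define
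$$\psi_t(uy_0)=(a_t^{-1}ua_t)y_0=a_t^{-1}(uy_0+t\theta_Y).$$
This extends continuously to $t=\infty$, with $\psi_\infty(uy_0)=y_0$. We have
$$\beta_{\zeta_Y}(\psi_t(y))=\beta_{\zeta_Y}(y+t\theta_Y)-t\ip{\zeta_Y}{\theta_Y},$$
which is non-decreasing in $t$ by Lemma \ref{slope}(i).

By \eqref{rat}, $U$ preserves $F(\cdot,\eta)$ whenever $\eta$ lies in a rational chamber with $\theta$. So, by (2) and Lemma \ref{nu}(a), it preserves $\nu$ and $\mu$ on the set $\{d(\nu(x),\theta)\le2\delta\}$. On this set apply $\psi$ to the coordinate $y$, for a time which depends continuously on $d(\nu(x),\theta)$, and which is $\infty$ where that distance is $\le\delta$ and $0$ where it is $2\delta$. By (1) these sets, for different $\theta$, are a definite distance apart. We therefore get one ascending homotopy of $M$, and it preserves $\nu$.

After this move, $d(\nu(x),\theta)\le\delta$ implies $y\in Y_0$. The space $Y_0$ splits off a line in the direction $\theta_Y$ and has $\zeta_Y$ at infinity. So $|\zeta_y-\theta_y|=d(\zeta_Y,\theta_Y)\ge2\delta$, and $|\vartheta(x)|\ge\delta$. With \eqref{grad}, we now have $|\vartheta(x)|\ge\delta'$ unless $d(\nu(x),\eta^*)\le\delta$. In that exceptional case, (2) and Lemma \ref{nu}(a) give $F(x,\eta^*)=\ip{\nu(x)}{\eta^*}$, so
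$$f(x)-H(x)=\tfrac12d(\nu(x),\eta^*)^2<1 .$$

\emph{Third move.} Move $x$ to $(\exp_y(t\vartheta(x)),z)$, $0\le t\le t_0$. The Hessian of $\beta_{\xi_Y}$ is bounded by a constant times $|\xi|$. So by Lemma \ref{nu}(d) we can choose $t_0>0$ such that, for all $x\in M(R)$ and $t\le t_0$, the value of $H$ rises by at least $\frac12t|\vartheta(x)|^2$.

After the three moves each point either satisfies $H\ge f-1$, which persists under ascending homotopies, or has gained at least $\frac12t_0\delta'^2$ in $H$. Finitely many repetitions suffice for a compact set.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $J\subseteq I_Z$ and $\eta\in\RR$. Then $\zeta\prec_J\eta$ if and only if $\eta=\eta^*$ and $\zeta_Z\prec_J\eta^*_Z$.

Suppose (iii) fails. There is $\lambda$ such that every sphere of dimension $<n$ in $\{f>t\}\subseteq M$ bounds a disc in $\{f>t-\lambda\}$. This is trivial if $f=+\infty$, and otherwise follows from Theorem \ref{local}(a) or (b). Given $r$, choose $R\ge|\zeta|/\sqrt\kappa$ with $M^r\subseteq M(R)$, and choose $r'$ with $M(R)\subseteq M^{r'}$. A sphere of dimension $<n$ in $M^r_t$ lies in $\{H>t'\}$, where $t'=t-\frac12R^2$. So it bounds a disc in $\{f>t'-\lambda\}$.

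Proposition \ref{ascend} moves the disc into $\{H>t'-\lambda-1\}$ while its boundary stays in $\{H>t'\}$. Thus the original sphere bounds in $\{H>t'-\lambda-1\}$. Retract this filling into $M(R)$. Since $H\le\beta_\zeta$, the result lies in $M^{r'}_{t'-\lambda-1}$. So $(C_n)$ holds, and by Lemma \ref{crit} both (i) and (ii) fail, with constant lag.

Suppose (iii) holds. Take $R=|\zeta|/\sqrt\kappa$ and $r$ with $M(R)\subseteq M^r$. Let $s$ be as in Theorem \ref{local}(c). For every $t\ge s$ there is a $(|J|-1)$-sphere in $\{f>t+1\}$ which is homologically non-zero in $\{f>s\}$. Propositions \ref{ascend} and \ref{retract} move it into $M(R)\cap\{H>t\}\subseteq M^r_t$ without changing $f$. For any $r'$ the function $\mu$ is bounded on $M^{r'}$, so
$$M^{r'}_{s'}\subseteq\{H>s\}\subseteq\{f>s\}$$
when $s'$ is large. Hence $\tilde H_{|J|-1}(M^r_t)\to\tilde H_{|J|-1}(M^{r'}_{s'})$ is non-zero for all large $t$. So $(A_n)$ fails, and (i) and (ii) hold. \qed

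\section{The dynamical limit sets}\label{dynamical}

\subsection{Closures of orbits}

The following is a standard recurrence argument; compare \cite[Lemma 8.5]{Mo}.

\begin{lemma}\label{minimal}
The closure of $\Gamma e$ consists of all points of $\del M$ having the same type as $e$.
\end{lemma}

\begin{proof}
It suffices to show that each chamber $c$ is a limit of $\Gamma$-translates of any chamber $c'$. Choose a chamber $b$ opposite to both. Choose $a\in\G(k_S)$ whose powers attract all chambers opposite $b$ to $c$, uniformly on compact sets. Let $V$ be a small compact neighborhood of $1$. Since $\Gamma$ is a lattice, Poincar\'e recurrence gives $\gamma_i\in\Gamma\cap Va^iV$ for infinitely many $i$. The chambers $\gamma_ic'$ accumulate in $Vc$.
\end{proof}

If $\zeta\prec_J\eta$ with $\eta\in\RR$, $J\subseteq I_Z$ and $|J|\le n$, then $\bar\zeta\in\BB_n$. Conversely, every type in $\BB_n$ is realized by such a $\zeta$: take it in a chamber containing the relevant $\eta$. So over number fields Theorem \ref{B} follows from Theorem \ref{A}, Lemma \ref{minimal} and \eqref{dyn}.

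Until Section \ref{cors}, $k$ is a function field, so that $M=Z$, and $|\zeta|=1$. We must prove $(C_n)$ when $\bar\zeta\notin\BB_n$, and disprove $(A_n)$ for some vector of each non-zero type in $\BB_n$.

\subsection{Patching local pushes}

For a large number $N$ put
$$H=N\beta_\zeta-\mu,\qquad w(x)=N+|\nu(x)| .$$

\begin{prop}\label{patch}
Let $n<\rr$ and $\bar\zeta\notin\BB_n$. There is $R\ge1$ such that the following holds for all sufficiently large $N$. For every map $g:K\to M$ of a compact polyhedron of dimension $\le n$ there is a map $g':K\to M$ with
$$d(g',g)\le R\quad\text{and}\quad H\circ g'\ge H\circ g+2\,w\circ g .$$
\end{prop}

\begin{proof}
Consider the compact set of pairs $(a,\bar\theta)$ with $a\ge0$, $\bar\theta\in\bar\RR$ and $a+|\bar\theta|=1$. For each pair, either $\ip{a\bar\zeta-\bar\theta}{\omega_i}>0$ for some $i$, or $\ip{\bar\theta-a\bar\zeta}{\omega_i}>0$ for more than $n$ indices. For $a>0$ this is the hypothesis $\bar\zeta\notin\BB_n$. For $a=0$ it follows from \eqref{irred} and $n<\rr$. By compactness, ``$>0$'' can be replaced throughout by ``$\ge\delta$'' for a single $\delta>0$. So Proposition \ref{push} applies, with $\delta$ and $C$ independent of $x$ and $N$, to each of the $1$-Lipschitz functions
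$$f_x=\frac{N\beta_\zeta-\beta_{\nu(x)}}{w(x)},\qquad\text{normalized by }f_x(x)=0 .$$
Put $h_x(y)=(H(y)-H(x))/w(x)$. Lemma \ref{nu}(d) gives
\begin{equation}\label{approx}
f_x(y)-\frac{d(x,y)^2}{2N}\le h_x(y)\le f_x(y).
\end{equation}
If $d(x,x')\le1$, then $H(x')\le H(x)+w(x)$ and $w(x)\ge w(x')-1$. Hence, for $2\le b\le N$,
\begin{equation}\label{base}
h_x(y)\ge b\quad\Longrightarrow\quad h_{x'}(y)\ge b-2 .
\end{equation}
Define constants by
\begin{gather*}
b_j=2+(n-j)(C+5),\qquad R_0=(b_0+C+1)/\delta,\\
T_j=(b_{j-1}+R_{j-1}+1)/\delta,\qquad R_j=R_{j-1}+T_j+2,
\end{gather*}
and let $R=\max(1,R_n)$. None of them depends on $N$. Assume $N\ge\max(R^2,b_0)$. Triangulate $K$ so that the image of each simplex has diameter $\le1$. We construct $g'$ so that, for $p$ in the $j$-skeleton,
$$d(g'(p),g(p))\le R_j\quad\text{and}\quad h_{g(p)}(g'(p))\ge b_j .$$
For a vertex $p$, push $g(p)$ for time $R_0$ with respect to $f_{g(p)}$, and use \eqref{approx}.

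Now take a $j$-simplex and a point $x$ of its image under $g$. By \eqref{base} and \eqref{approx}, $g'$ maps the boundary of the simplex into the ball of radius $R_{j-1}+1$ about $x$, and $f_x\ge b_{j-1}-2$ on its image. Fill this sphere inside the ball, and push the filling for time $T_j$ with respect to $f_x$. The pushed disc and the track of its boundary together form an extension of $g'$ over the simplex. This extension lies within $R_j-1$ of $x$ and satisfies $f_x\ge b_{j-1}-C-2$. By \eqref{approx} and \eqref{base} it has the required properties. Since $b_j\geq2$, the proof is complete.
\end{proof}

We now iterate: put $g_0=g$ and $g_{i+1}=g_i'$, and join consecutive maps by the geodesic homotopy.

\begin{lemma}\label{iterate}
As $i\to\infty$, $H\circ g_i\to\infty$ uniformly, and $g_i(K)\subseteq M(NR)$ for large $i$. Put $L(p)=\max(|\nu(g(p))|,NR)+R$. Along the whole track of $p\in K$ we have $|\nu|\le L(p)$ and $H\ge H(g(p))-R\,(N+L(p))$.
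\end{lemma}

\begin{proof}
Each step raises $H$ by at least $2N$, and changes $\mu=N\beta_\zeta-H$ by at most $NR-2w$. So $\mu$ drops by at least $2N$ if $|\nu|\ge NR/2$. Otherwise the new value of $|\nu|$ is at most $NR/2+R\le NR$. This gives the assertions about $\nu$. Finally, $H$ is $(N+L)$-Lipschitz along paths in $M(L)$, and each step has length at most $R$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{B}}

Suppose $\bar\zeta\notin\BB_n$, and fix $N$ as in Proposition \ref{patch}. Fill a sphere of dimension $<n$ in $M^r_t$ by a disc in $M$, and apply Lemma \ref{iterate} to the disc. By Lemma \ref{nu}(e), the track of the boundary lies in $M^{r'}_{t-\lambda}$, with $r'$ and $\lambda$ depending only on $r$. For large $i$ the $i$th disc lies there too. So $(C_n)$ holds.

Now take a type in $\BB_n$. Since $(A_n)$ implies $(A_{n-1})$, we may assume that $n$ is minimal. Choose $\zeta$ of this type and $\eta\in\RR$, both in one chamber $c$, with $\zeta\prec_J\eta$ and $|J|=n$. Put $f=\beta_\zeta-F(\cdot,\eta)$. We have $F(\cdot,\eta)\le\mu+\frac12|\eta|^2$, so
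\begin{equation}\label{inside}
\text{for all $r'$ and $s$ there is $s'$ with }M^{r'}_{s'}\subseteq\{f>s\}.
\end{equation}
If $n=0$ then $f$ is constant, and \eqref{inside} shows that $(A_0)$ fails. Let $n\ge1$. Then $\bar\zeta\notin\BB_{n-1}$, so Proposition \ref{patch} and Lemma \ref{iterate} apply to $(n-1)$-spheres. We shall use them to carry a sphere from Theorem \ref{local}(c) out of the cusp at $\eta$. Put
$$H^\sharp=N\beta_\zeta-\big(F(\cdot,N\eta)-\tfrac12|N\eta|^2\big)=Nf+\tfrac12N^2|\eta|^2\ \ge\ H,$$
and let $x_N=o+N\eta$. By Lemma \ref{slope}(ii) and \eqref{upper}, $F(x_N,\theta)\le(C_o+N|\eta|)|\theta|$ for all $\theta\in\RR$. So $|\nu(x_N)|\le C_o+N|\eta|$. On the other hand,
$$F(x_N,N\eta)-\tfrac12|N\eta|^2=NF(o,\eta)+\tfrac12N^2|\eta|^2 .$$
Hence $H^\sharp(x_N)-H(x_N)\le C_1N$, with $C_1$ independent of $N$. By Lemma \ref{nu}(b), $d(\nu(x_N),N\eta)\le\sqrt{2C_1N}$. By Lemma \ref{nu}(c) and (d), on the ball of radius $D$ about $x_N$,
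$$H^\sharp-H\le C_1N+D\sqrt{2C_1N}+\tfrac12D^2 .$$
So if $N$ is large in terms of $D$, then on this ball
$$H\ge H^\sharp-(C_1+1)N\quad\text{and}\quad|\nu|\le(|\eta|+1)N .$$
By Lemma \ref{iterate} there is then a constant $\lambda$, \emph{independent of $D$ and $N$}, such that $H\ge H^\sharp(g(p))-\lambda N$ along the track of any $(n-1)$-sphere $g$ in this ball. Since $H^\sharp\ge H$, it follows that
\begin{equation}\label{loss}
f\ge f(g(p))-\lambda\quad\text{along the track of }p.
\end{equation}

By Theorem \ref{local}(c) there are a number $s$ and an $(n-1)$-sphere $g$ in $\{f>s+\lambda\}$ which is homologically non-zero in $\{f>s\}$. The stabilizer of $c$ in $\G(k_S)$ acts cocompactly on $M$ and changes $f$ only by constants. So there is $D$ such that, for every $N$, some translate of $g$ lies within distance $D$ of $x_N$ and has the same property, with a different $s$.

Fix $N$ large in terms of $D$, and iterate this translate. By \eqref{loss}, all the spheres $g_i$ are non-zero in $\tilde H_{n-1}(\{f>s\})$. For large $i$ they lie in $M(NR)$, hence in a fixed $M^r$, and $\beta_\zeta\ge H/N$ tends to infinity on them. By \eqref{inside}, $(A_n)$ fails. With Lemmas \ref{crit} and \ref{minimal} and with \eqref{dyn}, this proves Theorem \ref{B}. \qed

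\subsection{Actions on subproducts}\label{cors}

Whether $e$ lies in $\Sigma^n$ depends only on the function $\gamma\mapsto\beta_\zeta(\gamma o)$ on $\Gamma$. So the invariants of the action on a subproduct $M'$ are the intersections of those of $M$ with $\del M'$.

\begin{proof}[Proof of Corollary \ref{symm}]
Let $\zeta=(\zeta_Y,0)\ne0$, $\eta\in\RR$ and $J\subseteq I_Z$. By \eqref{irred}, $\zeta\prec_J\eta$ holds exactly when $\eta_Y=\zeta_Y$ and $J=I_Z$. Since $|I_Z|=\rr$, Theorem \ref{A} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sub}]
By \eqref{dyn} and Theorem \ref{B}, $\Sigma^n(M';\Z)\ne\del M'$ if and only if $\BB_n$ contains a non-zero type $\bar\zeta$ supported on $S'$. The corresponding rational type $\bar\eta$ is then non-zero. By \eqref{irred}, $\bar\eta-\bar\zeta$ involves every simple root at the places outside $S'$. So these places are all finite, and their ranks add up to at most $n$. Conversely, if that is so, take any rational $\eta\ne0$ and let $\zeta$ be its component on $S'$.
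\end{proof}

\end{document}
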